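\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\define}[1]{\emph{#1}}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\intd}{\,\mathrm{d}}
\newcommand{\condex}[2]{\mathbb{E}({#1}\vert{#2})}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\haar}{\mathrm{m}}
\DeclareMathOperator{\lp}{L}
\DeclareMathOperator{\mean}{M}

\begin{document}

\begin{abstract}
We give a short proof of Robertson's description of characteristic factors for commuting actions of a locally compact, second-countable, amenable group, using little more than the density of finite sums of tensors in the $\lp^2$ space of a joining.
We also deduce his multiple recurrence theorem for three actions.
\end{abstract}

\title[Characteristic Factors by Approximation]{A Short Proof of Robertson's Theorem on Characteristic Factors}
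\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}
\label{sec:introduction}

By a theorem of Furstenberg and Katznelson \cite{FK78}, a set of positive measure returns to itself simultaneously under any finite family of commuting, measure-preserving transformations.
For commuting actions $T_1,\dots,T_k$ of an amenable group $G$, with left Haar measure $\haar$ and left F{\o}lner sequence $\Phi$, the analogous problem concerns the averages
\begin{equation}
\label{eqn:average}
\frac{1}{\haar(\Phi_N)} \int\limits_{\Phi_N} \prod_{i=1}^k T_k^g \cdots T_i^g f_i \intd\haar(g)
\end{equation}
of bounded functions on a probability space $(X,\mathscr{B},\mu)$.
One asks whether
\begin{equation}
\label{eqn:recurrence}
\liminf_{N \to \infty} \frac{1}{\haar(\Phi_N)} \int\limits_{\Phi_N} \! \int f \cdot \prod_{i=1}^k T_k^g \cdots T_i^g f \intd\mu \intd\haar(g) > 0
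\end{equation}
for every bounded $f > 0$, where $f > 0$ means that $f$ is non-negative and not almost everywhere zero.
For countable $G$ this was proved by Bergelson, McCutcheon and Zhang \cite{BMZ97} when $k = 2$, and by Austin \cite{Aus13}, using sated extensions, for all $k$.
Zorin-Kranich \cite{Zor11} showed that \eqref{eqn:average} always converges in norm.

Robertson \cite{Rob14} studied \eqref{eqn:average} for locally compact, second-countable, amenable groups.
His main result (Theorem~5.1 in \cite{Rob14}) is that each $f_i$ can be replaced in the limit by its conditional expectation on a $\sigma$-algebra $\mathscr{C}_{k,i}$, built from the $T_1$ invariant sets by taking joins and almost-periodic extensions.
As an application (Theorem~7.4 in \cite{Rob14}) he obtains \eqref{eqn:recurrence} for $k = 3$ when $T_1$, $T_2$ and $T_2T_1$ are ergodic.
We give short proofs of both results in their original generality; they are Theorems~\ref{thm:characteristic} and \ref{thm:triple} below.

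The usual way to prove that such factors are characteristic has two parts.
First, van der Corput's inequality shows that relatively weakly mixing functions contribute nothing to the average.
Second, a study of the relatively independent square shows that a function orthogonal to the relatively almost-periodic functions is relatively weakly mixing.
In \cite{Rob14} the first part relies on \cite{Zor11} and the second on measurable families of compact operators on a Borel Hilbert bundle.
Other treatments of the second part use Hilbert modules or conditional analysis \cite{Tao09,EHK21,Jam21}, and the same dichotomy underlies Eisner's proof \cite{Eis22} for powers of one transformation.

Our proof needs neither part, and does not use the convergence of \eqref{eqn:average}.
Pairing \eqref{eqn:average} with itself produces an invariant function $H$ on a joining of $k$ copies of $X$.
The limiting square norm of the average is the inner product of $f_i$ with a \define{dual function} $\condex{Hw}{x_i}$, where $w$ is a bounded function of the other coordinates.
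Translating the dual function changes $w$ but not $H$.
Therefore a single approximation of $H$ by a finite sum of tensors approximates the whole orbit, and the inductive hypothesis says precisely that the coefficients which appear are measurable with respect to the previous factor.

Several ingredients are old.
Induction on joinings of this kind goes back to Furstenberg \cite{Fur77}, who analyzed their invariant functions by means of generalized eigenfunctions.
Invariant kernels are used to produce almost-periodic functions in \cite{FK78}, and approximation by tensors is the classical proof that Hilbert--Schmidt operators are compact.
The almost-periodicity of dual functions is central to Tao's work \cite{Tao06}, and an average is paired with itself to form a dual function in, for instance, \cite{Wal12}.
Closest in spirit is Thouvenot's proof of Roth's theorem, presented by Ryzhikov \cite{Ryz11} together with a joining argument for weakly mixing transformations.
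There too van der Corput's inequality is avoided, but the kernel lives on a product measure.
What we add is the observation that the approximation can be made directly in the joining, over an arbitrary factor.

Section~\ref{sec:preliminaries} constructs the joining and the function $H$, Section~\ref{sec:ap} contains the approximation lemma, and Section~\ref{sec:factors} completes the proof of the main theorem.
The remaining sections concern recurrence.
Section~\ref{sec:lifting} is a condensed form of an argument of Furstenberg, Katznelson and Ornstein \cite{FKO82} that is also used in \cite{Rob14}.
In Section~\ref{sec:recurrence} two more applications of the approximation lemma take the place of the eigenfunctions, multiplicity bounds and $\mathrm{IP}^*$ sets of \cite{Rob14}.
We lift recurrence from a different factor than \cite{Rob14} does, and Section~\ref{sec:further} explains why.

\section{Preliminaries}
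\label{sec:preliminaries}

Throughout, $G$ is a locally compact, second-countable, amenable group and $\haar$ is a left Haar measure on it.
We fix a \define{left F{\o}lner sequence} $\Phi$: the sets $\Phi_N$ are compact, have positive measure, and satisfy $\haar(a\Phi_N \mathbin{\triangle} \Phi_N)/\haar(\Phi_N) \to 0$ for all $a \in G$.
We also fix an arbitrary non-principal ultrafilter $\omega$ on $\mathbb{N}$.
For uniformly bounded, measurable functions $u_N : G \to \mathbb{R}$, which usually will not depend on $N$, put
\begin{equation*}
\mean_g u_N(g) = \lim_{N \to \omega} \frac{1}{\haar(\Phi_N)} \int\limits_{\Phi_N} u_N(g) \intd\haar(g).
\end{equation*}
The F{\o}lner property gives $\mean_g u_N(ag) = \mean_g u_N(g)$ for all $a \in G$.
Every limit point of a bounded real sequence is its limit along some $\omega$, so it is enough to prove our theorems with limits and lower limits replaced by limits along $\omega$.

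Let $(X,\mathscr{B},\mu)$ be a countably generated probability space.
Functions are real-valued, functions and sets are identified when they agree almost everywhere, and $\|\cdot\|$ is the $\lp^2$ norm.
An \define{action} is a jointly measurable, measure-preserving action of $G$ on $X$.
Actions $S$ and $T$ \define{commute} if $S^gT^h = T^hS^g$ for all $g,h \in G$, in which case $g \mapsto S^gT^g$ is an action, denoted $ST$.
We write $S^g f = f \circ S^g$, so that $S^g(S^a f) = S^{ag}f$.
For $f \in \lp^2(\mu)$ the map $g \mapsto S^g f$ is norm continuous (22.20(b) in \cite{HR79}).
Our results involve only these operators and the measure algebra of $\mu$.
We may therefore assume that $X$ is a compact metric space with its Borel $\sigma$-algebra, each $S^g$ being defined almost everywhere.

Let $S_1,\dots,S_k$ be actions, not necessarily commuting, and put $R^a = S_1^a \times \cdots \times S_k^a$.
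For a function $F$ on $X^k$ write
\begin{equation*}
F_g(x) = F(S_1^g x,\dots,S_k^g x)
\end{equation*}
and note that $(R^aF)_g = F_{ag}$.
The \define{joining} of $S_1,\dots,S_k$ will mean the probability measure $\nu$ on $X^k$ defined by
\begin{equation}
\label{eqn:joining}
\int F \intd\nu = \mean_g \int F_g \intd\mu
\end{equation}
for continuous $F$.
All its marginals are $\mu$.
Approximating each factor by a continuous function, we see that \eqref{eqn:joining} holds for every \define{tensor} $f_1 \otimes \cdots \otimes f_k$ with $f_j \in \lp^\infty(\mu)$.
In particular $\nu$ is $R$ invariant.
The tensors span an algebra $\mathcal{T}$ that is dense in $\lp^2(\nu)$.

\begin{lemma}
\label{lem:kernel}
Let $h_N : G \to \lp^2(\mu)$ be measurable maps with $\|h_N(g)\| \le C$ for all $N$ and $g$.
There is a unique $H \in \lp^2(\nu)$, called the \define{kernel} of $h$, such that
\begin{equation}
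\label{eqn:kernel}
\int H F \intd\nu = \mean_g \langle h_N(g), F_g \rangle
\end{equation}
for all $F \in \mathcal{T}$.
Moreover $\|H\| \le C$, and the kernel of $g \mapsto h_N(ag)$ is $R^aH$.
\end{lemma}

\begin{proof}
By Cauchy--Schwarz and \eqref{eqn:joining}, the right-hand side of \eqref{eqn:kernel} is at most $C(\mean_g \|F_g\|^2)^{1/2} = C\|F\|_{\lp^2(\nu)}$ in absolute value.
The Riesz representation theorem provides $H$.
For the last assertion, invariance of $\nu$ and of $\mean$ gives
\begin{equation*}
\int R^aH \cdot R^aF \intd\nu = \int HF \intd\nu = \mean_g \langle h_N(ag), (R^aF)_g \rangle. \qedhere
\end{equation*}
\end{proof}

\section{Almost-Periodic Functions}
\label{sec:ap}

For a sub-$\sigma$-algebra $\mathscr{D}$ of $\mathscr{B}$, let $\|f\|_{\mathscr{D}}$ be the function $\condex{f^2}{\mathscr{D}}^{1/2}$.
Call a set $\mathcal{F} \subset \lp^2(\mu)$ \define{totally bounded over $\mathscr{D}$} if for every $\epsilon > 0$ there are a finite set $\Xi \subset \lp^\infty(\mu)$ and a set $E \in \mathscr{D}$ with $\mu(E) > 1 - \epsilon$ such that each $u \in \mathcal{F}$ satisfies
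\begin{equation*}
\min_{\xi \in \Xi} \|u - \xi\|_{\mathscr{D}} \le \epsilon \quad \text{almost everywhere on } E.
\end{equation*}
When $\mathscr{D}$ is invariant under an action $S$, a function is \define{almost-periodic for $S$ over $\mathscr{D}$} if its $S$ orbit is totally bounded over $\mathscr{D}$.
This is the definition in \cite{Rob14}, where the orbit is taken under a countable dense subgroup; by continuity that makes no difference.

Let $\mathscr{A}(S|\mathscr{D})$ be the $\sigma$-algebra generated by the almost-periodic functions.
It is invariant under $S$, and under any action that commutes with $S$ and preserves $\mathscr{D}$.
A Lipschitz function of finitely many almost-periodic functions is almost-periodic, as one sees by applying it to the members of the sets $\Xi$.
Hence the almost-periodic functions are dense in $\lp^2(\mathscr{A}(S|\mathscr{D}))$.
When $\mathscr{D}$ is trivial we write $\mathscr{K}(S)$ for $\mathscr{A}(S|\mathscr{D})$.
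In this case almost-periodicity is a closed condition, so $\lp^2(\mathscr{K}(S))$ consists exactly of the functions whose orbit is totally bounded in norm.

Now let $\nu$ be the joining of $S_1,\dots,S_k$.
Write $\ex_i : \lp^2(\nu) \to \lp^2(\mu)$ for conditional expectation on the coordinate $x_i$, and $\mathcal{W}_i$ for the set of measurable functions $X^k \to [-1,1]$ that do not depend on $x_i$.
Each $R^a$ preserves $\mathcal{W}_i$ and $\nu$, and
\begin{equation}
\label{eqn:equivariance}
S_i^a \, \ex_i(Hw) = \ex_i(R^aH \cdot R^aw)
\end{equation}
for $H \in \lp^2(\nu)$ and $w \in \mathcal{W}_i$.
Say that $\mathscr{D}$ \define{screens} the coordinate $x_i$ if $\int f_1 \otimes \cdots \otimes f_k \intd\nu = 0$ for every tensor with $\condex{f_i}{\mathscr{D}} = 0$.
Any larger $\sigma$-algebra then screens $x_i$ as well.
Screening implies that $\ex_i w$ is $\mathscr{D}$ measurable for all tensors $w \in \mathcal{W}_i$, and hence, by linearity and density, for all $w \in \mathcal{W}_i$.

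\begin{lemma}
\label{lem:approximation}
If $\mathscr{D}$ screens $x_i$ and $H \in \lp^2(\nu)$, then $\{ \ex_i(Hw) : w \in \mathcal{W}_i \}$ is totally bounded over $\mathscr{D}$.
\end{lemma}

\begin{proof}
Given $\epsilon > 0$, choose $H' = \sum_{j=1}^n \phi_j(x_i) w_j$, with $\phi_j \in \lp^\infty(\mu)$ and $w_j \in \mathcal{W}_i$, so that $\|H - H'\|^2 < \epsilon^3/4$.
Put $r = \ex_i |H - H'|$.
By Chebyshev's inequality the set $E = \{ \|r\|_{\mathscr{D}} \le \epsilon/2 \}$ has measure greater than $1 - \epsilon$.
For every $w \in \mathcal{W}_i$ we have
\begin{equation*}
\Big| \ex_i(Hw) - \sum_{j=1}^n c_j \phi_j \Big| \le r, \qquad \text{where } c_j = \ex_i(w_j w).
\end{equation*}
The coefficients $c_j$ are $\mathscr{D}$ measurable and take values in $[-1,1]$.
Thus
\begin{equation*}
\Big\| \ex_i(Hw) - \sum_{j=1}^n q_j \phi_j \Big\|_{\mathscr{D}} \le \frac{\epsilon}{2} + \sum_{j=1}^n |c_j - q_j| \, \|\phi_j\|_\infty
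\end{equation*}
on $E$, for any real numbers $q_j$.
So we can take for $\Xi$ the set of sums $\sum_j q_j\phi_j$ with the $q_j$ in a sufficiently fine finite subset of $[-1,1]$.
\end{proof}

\section{The Characteristic Factors}
\label{sec:factors}

Let $T_1,\dots,T_k$ be commuting actions.
Following \cite{Rob14}, let $\mathscr{C}_{1,1}$ be the $\sigma$-algebra of $T_1$ invariant sets, write $\mathscr{C}_l = \mathscr{C}_{l,1} \vee \cdots \vee \mathscr{C}_{l,l}$, and for $2 \le l \le k$ define
\begin{equation*}
\mathscr{C}_{l,i} = \mathscr{A}(T_l \cdots T_i | \mathscr{C}_{l-1,i}) \quad (1 \le i < l), \qquad \mathscr{C}_{l,l} = \mathscr{A}(T_l | \mathscr{C}_{l-1}).
\end{equation*}
By induction $\mathscr{C}_{l,i}$ is invariant under $T_l \cdots T_i$ and under $T_{l+1},\dots,T_k$, so the definition makes sense.

\begin{theorem}[5.1 in \cite{Rob14}]
\label{thm:characteristic}
For any commuting actions $T_1,\dots,T_k$ and any $f_1,\dots,f_k$ in $\lp^\infty(\mu)$ we have
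\begin{equation*}
\lim_{N \to \infty} \frac{1}{\haar(\Phi_N)} \int\limits_{\Phi_N} \bigg( \prod_{i=1}^k T_k^g \cdots T_i^g f_i - \prod_{i=1}^k T_k^g \cdots T_i^g \condex{f_i}{\mathscr{C}_{k,i}} \bigg) \intd\haar(g) = 0
\end{equation*}
in the norm of $\lp^2(\mu)$.
\end{theorem}

The inductive step does not require commutativity.
For arbitrary actions $S_1,\dots,S_k$ put
\begin{equation*}
A_N(f_1,\dots,f_k) = \frac{1}{\haar(\Phi_N)} \int\limits_{\Phi_N} \prod_{i=1}^k S_i^g f_i \intd\haar(g).
\end{equation*}

\begin{proposition}
\label{prop:step}
Suppose that, for each $i$, an $S_i$ invariant $\sigma$-algebra $\mathscr{D}_i$ screens $x_i$ in the joining $\nu$ of $S_1,\dots,S_k$.
Put $\mathscr{E}_i = \mathscr{A}(S_i|\mathscr{D}_i)$.
Then
\begin{equation*}
\lim_{N \to \omega} \big\| A_N(f_1,\dots,f_k) - A_N\big(\condex{f_1}{\mathscr{E}_1},\dots,\condex{f_k}{\mathscr{E}_k}\big) \big\| = 0
\end{equation*}
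for all $f_1,\dots,f_k$ in $\lp^\infty(\mu)$.
\end{proposition}

\begin{proof}
By multilinearity it suffices to show that $A_N = A_N(f_1,\dots,f_k)$ tends to $0$ along $\omega$ when all $|f_j| \le 1$ and $\condex{f_i}{\mathscr{E}_i} = 0$ for some $i$.
Let $H$ be the kernel of $h_N(g) = A_N$.
As $h_N(g)$ does not depend on $g$, Lemma~\ref{lem:kernel} shows that $H$ is $R$ invariant.
Put $w = \prod_{j \ne i} f_j(x_j)$ and $u = \ex_i(Hw)$.
By \eqref{eqn:equivariance} we have $S_i^a u = \ex_i(H \cdot R^aw)$ for all $a$, so the orbit of $u$ is totally bounded over $\mathscr{D}_i$ by Lemma~\ref{lem:approximation}.
Thus $u$ is $\mathscr{E}_i$ measurable, and
\begin{equation*}
\lim_{N \to \omega} \|A_N\|^2 = \int H \cdot (f_1 \otimes \cdots \otimes f_k) \intd\nu = \langle u, f_i \rangle = 0. \qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:characteristic}]
The case $k = 1$ is the mean ergodic theorem.
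(It also follows from the last display, because $u = H$ is then invariant.)
Let $k \ge 2$, assume the theorem for $k - 1$, and let $\nu$ be the joining of the actions $S_i = T_k \cdots T_i$.
Since $T_k^g$ preserves $\mu$,
\begin{equation*}
\int f_1 \otimes \cdots \otimes f_k \intd\nu = \mean_g \int f_k \cdot \prod_{i=1}^{k-1} T_{k-1}^g \cdots T_i^g f_i \intd\mu.
\end{equation*}
By the inductive hypothesis we may replace $f_i$ on the right by $\condex{f_i}{\mathscr{C}_{k-1,i}}$ for all $i < k$.
The product is then $\mathscr{C}_{k-1}$ measurable, so we may also replace $f_k$ by $\condex{f_k}{\mathscr{C}_{k-1}}$.
Hence
\begin{equation}
\label{eqn:screening}
\mathscr{C}_{k-1,i} \text{ screens } x_i \text{ for } i < k, \quad \text{and} \quad \mathscr{C}_{k-1} \text{ screens } x_k.
\end{equation}
Proposition~\ref{prop:step} now gives the theorem for $k$.
\end{proof}

\section{Lifting Positivity}
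\label{sec:lifting}

We turn to recurrence.
Given actions $S_1,\dots,S_k$, write
\begin{equation*}
\Lambda(f;f_1,\dots,f_k) = \mean_g \int f \cdot \prod_{i=1}^k S_i^g f_i \intd\mu.
\end{equation*}
Call a sub-$\sigma$-algebra $\mathscr{D}$ \define{recurrent} if it is invariant under every $S_i$ and $\Lambda(1_D;1_D,\dots,1_D) > 0$ for every non-null $D \in \mathscr{D}$.
The trivial $\sigma$-algebra is recurrent.
The next result corresponds to Theorem~6.1 in \cite{Rob14}, and like that theorem it is proved with the maximal separated sets of \cite{FKO82}.

\begin{theorem}
\label{thm:lifting}
Let $\mathscr{D}$ be recurrent, let $f > 0$ be bounded, and put $f_i = \condex{f}{\mathscr{A}(S_i|\mathscr{D})}$.
Then $\Lambda(f;f_1,\dots,f_k) > 0$.
\end{theorem}

\begin{proof}
Assume $f \le 1$.
Each $f_i$ is positive almost everywhere on $\{f > 0\}$, so there are $\alpha > 0$ and a non-null $D \in \mathscr{D}$ on which $\condex{f f_1 \cdots f_k}{\mathscr{D}} \ge \alpha$.
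Put $\epsilon = \alpha/8k$.
Choosing $u_i$ almost-periodic for $S_i$ over $\mathscr{D}$ and close enough to $f_i$, and shrinking $D$, we can arrange that $\|f_i - u_i\|_{\mathscr{D}} \le \epsilon$ on $D$ for all $i$.
Shrinking $D$ again, we find a finite set $\Xi$ containing $0$ such that $\min_{\xi \in \Xi} \|S_i^g u_i - \xi\|_{\mathscr{D}} \le \epsilon$ on $D$ for all $i$ and $g$.
Put $v_i = 1_D f_i$.
We have $\|S_i^g v_i - S_i^g u_i\|_{\mathscr{D}} \le \epsilon$ on $(S_i^g)^{-1}D$ and $\|S_i^g v_i\|_{\mathscr{D}} = 0$ elsewhere, so
\begin{equation}
\label{eqn:net}
\min_{\xi \in \Xi} \|S_i^g v_i - \xi\|_{\mathscr{D}} \le 2\epsilon \quad \text{on } D.
\end{equation}

Define $d_i(a,b) = \|S_i^a v_i - S_i^b v_i\|_{\mathscr{D}}$.
Say that $(a_1,\dots,a_n) \in G^n$ is \define{separated} at $x$ if $\max_i d_i(a_s,a_t)(x) > 4\epsilon$ whenever $s < t$.
By \eqref{eqn:net}, a tuple that is separated on a non-null subset of $D$ has length at most $|\Xi|^k$.
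Fix such a tuple of the greatest possible length $n$.
There are indices $i(s,t)$ and a non-null subset $D' \in \mathscr{D}$ of $D$ on which $d_{i(s,t)}(a_s,a_t) > 4\epsilon$ for all $s < t$.

Let $g \in G$.
Since $d_i(ag,bg) = d_i(a,b) \circ S_i^g$, the tuple $(a_1g,\dots,a_ng)$ is separated on
\begin{equation*}
D_g = D' \cap (S_1^g)^{-1}D' \cap \cdots \cap (S_k^g)^{-1}D'.
\end{equation*}
By maximality, $(a_1g,\dots,a_ng,1)$ is separated at almost no point of $D$.
So for almost every $x \in D_g$ there is an $s$ with $d_i(a_sg,1)(x) \le 4\epsilon$ for all $i$.
As $0 \le v_i \le f_i \le 1$, at such a point we have
\begin{equation*}
\ex\Big( f \prod_{i=1}^k S_i^{a_sg} f_i \Big\vert \mathscr{D} \Big) \ge \ex\Big( f \prod_{i=1}^k S_i^{a_sg} v_i \Big\vert \mathscr{D} \Big) \ge \ex\Big( f \prod_{i=1}^k v_i \Big\vert \mathscr{D} \Big) - 4k\epsilon \ge \frac{\alpha}{2}.
\end{equation*}
Summing over $s$, integrating over $X$ and applying $\mean_g$ yields
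\begin{equation*}
n \, \Lambda(f;f_1,\dots,f_k) \ge \frac{\alpha}{2} \mean_g \mu(D_g),
\end{equation*}
which is positive because $\mathscr{D}$ is recurrent.
\end{proof}

\section{Recurrence Results}
\label{sec:recurrence}

For two actions recurrence follows at once, just as in \cite{Rob14}.

\begin{theorem}[7.1 in \cite{Rob14}]
\label{thm:double}
Let $T_1,T_2$ be commuting actions.
Then \eqref{eqn:recurrence} holds with $k = 2$ for every bounded $f > 0$.
\end{theorem}

\begin{proof}
Take $S_1 = T_2T_1$ and $S_2 = T_2$.
For $D \in \mathscr{C}_1$ the mean ergodic theorem gives $\Lambda(1_D;1_D,1_D) = \mean_g \langle 1_D, T_2^g 1_D \rangle \ge \mu(D)^2$.
So $\mathscr{C}_1$ is recurrent, and Theorems~\ref{thm:characteristic} and \ref{thm:lifting} apply.
\end{proof}

For three actions we will lift from $\mathscr{K}(T_3)$.
Two facts about it are needed, and both come from Lemma~\ref{lem:approximation} for the joining $\mu \otimes \mu$, in which the trivial $\sigma$-algebra screens each coordinate.
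The first is equivalent to Proposition~7.2 in \cite{Rob14}.

\begin{proposition}
\label{prop:centralizer}
If $U$ and $V$ are commuting actions and $U$ is ergodic, then $\mathscr{K}(U) \subset \mathscr{K}(V)$.
\end{proposition}

\begin{proof}
Let $f$ be the indicator of a set in $\mathscr{K}(U)$, let $\epsilon > 0$, and put $\Omega = \{ g : \|U^g f - f\| < \epsilon \}$.
Cover the $U$ orbit of $f$ by open balls of radius $\epsilon$ centered at $U^{a_1}f,\dots,U^{a_n}f$.
Since $\|U^{ag}f - f\| = \|U^a f - U^{g^{-1}}f\|$, the sets $a_s^{-1}\Omega$ cover $G$.
Hence $\beta = \mean_g 1_\Omega(g)$ is positive.

By ergodicity the joining of the trivial action and $U$ is $\mu \otimes \mu$.
Let $H$ be the kernel, for this joining, of the constant functions $h(g) = 1_\Omega(g)/\beta$.
For bounded $\psi$ put $K\psi = \ex_1(H \cdot (1 \otimes \psi))$, so that
\begin{equation*}
\langle K\psi, \phi \rangle = \beta^{-1} \mean_g 1_\Omega(g) \langle U^g \psi, \phi \rangle
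\end{equation*}
for all bounded $\phi$.
If $\psi = V^a f$ then $\|U^g\psi - \psi\| < \epsilon$ for all $g \in \Omega$ by commutativity, and so $\|K\psi - \psi\| \le \epsilon$.
By Lemma~\ref{lem:approximation}, the $V$ orbit of $f$ therefore lies within $\epsilon$ of a totally bounded set.
As $\epsilon$ was arbitrary, it is totally bounded.
\end{proof}

For the rest of this section $T_1,T_2,T_3$ are commuting actions, and $S_1 = T_3T_2T_1$, $S_2 = T_3T_2$, $S_3 = T_3$.

\begin{proposition}
\label{prop:base}
If $T_1$ is ergodic then $\mathscr{K}(T_3)$ is recurrent.
\end{proposition}

\begin{proof}
The $\sigma$-algebra $\mathscr{K}(T_3)$ is invariant under each $T_i$, and so under each $S_i$.
Let $f$ be the indicator of a non-null set in it.
Since $T_1$ is ergodic, the joining of $S_1$ and $S_2$ is $\nu = \mu \otimes \mu$.
Let $H$ be the kernel, for this joining, of $h(g) = f \cdot T_3^g f$.
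By Lemma~\ref{lem:kernel}, $R^aH - R^bH$ is the kernel of $f \cdot T_3^g(T_3^a f - T_3^b f)$, and so
\begin{equation*}
\|R^aH - R^bH\| \le \|T_3^a f - T_3^b f\|.
\end{equation*}
Thus for each $\epsilon > 0$ the orbit of $H$ has a finite $\epsilon$-net $\mathcal{H}$.

Let $i \in \{1,2\}$ and $w \in \mathcal{W}_i$.
By \eqref{eqn:equivariance} the $S_i$ orbit of $\ex_i(Hw)$ lies within $\epsilon$ of $\{ \ex_i(H'w') : H' \in \mathcal{H}, w' \in \mathcal{W}_i \}$, which is totally bounded by Lemma~\ref{lem:approximation}.
It follows that $\ex_i(Hw)$ is $\mathscr{K}(S_i)$ measurable.
Now put $f_j = \condex{f}{\mathscr{K}(S_j)}$ for $j = 1,2,3$ and note that $f_3 = f$.
Replacing one function at a time gives
\begin{equation*}
\Lambda(f;f,f,f) = \int H \cdot (f \otimes f) \intd\nu = \int H \cdot (f_1 \otimes f_2) \intd\nu = \Lambda(f;f_1,f_2,f_3).
\end{equation*}
This is positive by Theorem~\ref{thm:lifting}, applied to the trivial $\sigma$-algebra.
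\end{proof}

\begin{theorem}[7.4 in \cite{Rob14}]
\label{thm:triple}
Let $T_1,T_2,T_3$ be commuting actions with $T_1$, $T_2$ and $T_2T_1$ ergodic.
Then
\begin{equation*}
\liminf_{N \to \infty} \frac{1}{\haar(\Phi_N)} \int\limits_{\Phi_N} \! \int f \cdot T_3^gT_2^gT_1^g f \cdot T_3^gT_2^g f \cdot T_3^g f \intd\mu \intd\haar(g) > 0
\end{equation*}
for every bounded $f > 0$.
\end{theorem}

\begin{proof}
Since $\mathscr{C}_1$ is trivial we have $\mathscr{C}_{2,1} = \mathscr{K}(T_2T_1)$ and $\mathscr{C}_{2,2} = \mathscr{K}(T_2)$.
By Proposition~\ref{prop:centralizer} both are contained in $\mathscr{D} = \mathscr{K}(T_3)$.
So by \eqref{eqn:screening}, $\mathscr{D}$ screens every coordinate of the joining of $S_1,S_2,S_3$.
Proposition~\ref{prop:step} then gives $\Lambda(f;f,f,f) = \Lambda(f;f_1,f_2,f_3)$ with $f_i = \condex{f}{\mathscr{A}(S_i|\mathscr{D})}$.
The latter is positive by Proposition~\ref{prop:base} and Theorem~\ref{thm:lifting}.
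As $\omega$ was arbitrary, the lower limit is positive.
\end{proof}

\section{Further Remarks}
\label{sec:further}

The argument for Theorem~\ref{thm:triple} in \cite{Rob14} lifts recurrence from $\mathscr{C}_{2,1}$ instead of $\mathscr{K}(T_3)$, and this requires $\mathscr{C}_{2,1}$ to be $T_2$ invariant.
That is automatic when $G$ is abelian.
In general, however, $T_2$ does not commute with $T_2T_1$, and invariance can fail under the hypotheses of the theorem.

To see this, let $G$ be the group of finitely supported permutations of $\mathbb{N}$ and let $\chi$ be the sign character.
This group is amenable, and all its conjugacy classes other than $\{1\}$ are infinite.
On $X = \{-1,1\}^G$, with the uniform product measure, let $T_3$ be trivial and put
\begin{equation*}
(T_1^g x)(a) = \chi(g) \, x(g^{-1}a), \qquad (T_2^g x)(a) = x(ag).
\end{equation*}
These actions commute.
The functions $e_A(x) = \prod_{a \in A} x(a)$, for finite $A \subset G$, form an orthonormal basis.
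The actions $T_1$, $T_2$ and $T_2T_1$ permute this basis up to sign, sending $A$ to $g^{-1}A$, $Ag$ and $g^{-1}Ag$ respectively.
A function with totally bounded orbit must be orthogonal to $e_A$ whenever the orbit of $A$ is infinite.
The only non-empty set with a finite orbit is $\{1\}$, in the third case, and $T_2^gT_1^g e_{\{1\}} = \chi(g) e_{\{1\}}$.
So $T_1$, $T_2$ and $T_2T_1$ are ergodic, while $\mathscr{C}_{2,1}$ is generated by the single coordinate $x(1)$ and is not $T_2$ invariant.
The factor $\mathscr{K}(T_3)$ used above is always invariant under all three actions.

\begin{thebibliography}{BMZ97}

\bibitem[Aus13]{Aus13}
T.~Austin, \emph{Non-conventional ergodic averages for several commuting actions of an amenable group}, arXiv:1309.4315.

\bibitem[BMZ97]{BMZ97}
V.~Bergelson, R.~McCutcheon and Q.~Zhang, \emph{A Roth theorem for amenable groups}, Amer. J. Math. \textbf{119} (1997), 1173--1211.

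\bibitem[EHK21]{EHK21}
N.~Edeko, M.~Haase and H.~Kreidler, \emph{A decomposition theorem for unitary group representations on Kaplansky--Hilbert modules and the Furstenberg--Zimmer structure theorem}, arXiv:2104.04865.

\bibitem[Eis22]{Eis22}
T.~Eisner, \emph{A view on multiple recurrence}, arXiv:2201.02096.

\bibitem[Fur77]{Fur77}
H.~Furstenberg, \emph{Ergodic behavior of diagonal measures and a theorem of Szemer\'edi on arithmetic progressions}, J. Analyse Math. \textbf{31} (1977), 204--256.

\bibitem[FK78]{FK78}
H.~Furstenberg and Y.~Katznelson, \emph{An ergodic Szemer\'edi theorem for commuting transformations}, J. Analyse Math. \textbf{34} (1978), 275--291.

\bibitem[FKO82]{FKO82}
H.~Furstenberg, Y.~Katznelson and D.~Ornstein, \emph{The ergodic theoretical proof of Szemer\'edi's theorem}, Bull. Amer. Math. Soc. (N.S.) \textbf{7} (1982), 527--552.

\bibitem[HR79]{HR79}
E.~Hewitt and K.~A.~Ross, \emph{Abstract Harmonic Analysis, Vol.~I}, second edition, Springer, 1979.

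\bibitem[Jam21]{Jam21}
A.~Jamneshan, \emph{An uncountable Furstenberg--Zimmer structure theory}, arXiv:2103.17167.

\bibitem[Rob14]{Rob14}
D.~Robertson, \emph{Characteristic factors for commuting actions of amenable groups}, arXiv:1402.3843.

\bibitem[Ryz11]{Ryz11}
V.~V.~Ryzhikov, \emph{On Thouvenot's ergodic proof of Roth's theorem}, arXiv:1107.5368.

\bibitem[Tao06]{Tao06}
T.~Tao, \emph{A quantitative ergodic theory proof of Szemer\'edi's theorem}, Electron. J. Combin. \textbf{13} (2006), Research Paper 99.

\bibitem[Tao09]{Tao09}
T.~Tao, \emph{Poincar\'e's Legacies, Part I}, American Mathematical Society, 2009.

\bibitem[Wal12]{Wal12}
M.~N.~Walsh, \emph{Norm convergence of nilpotent ergodic averages}, Ann. of Math. (2) \textbf{175} (2012), 1667--1688.

\bibitem[Zor11]{Zor11}
P.~Zorin-Kranich, \emph{Norm convergence of multiple ergodic averages on amenable groups}, arXiv:1111.7292.

\end{thebibliography}

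\end{document}
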